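# A short proof of the Banakh–Hetman theorem on approximatively polyhedral convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Hetman characterized the closed convex subsets of a Banach space that can be approximated by polyhedra in the Hausdorff metric. Their conditions involve recession cones, hidden sets, and the density of a component of the hyperspace. We prove their whole theorem by three short, independent compactness arguments. The only theorems of convexity and functional analysis that we use are those of Hahn–Banach, Banach–Alaoglu and Minkowski–Weyl.

## 1. The theorem and its history

Let $X$ be a real normed space. All convex sets are assumed non-empty. Write $d(x,C)=\inf_{c\in C}\|x-c\|$, and let $d_H$ denote the Hausdorff distance, with values in $[0,\infty]$. A *polyhedron* is a non-empty intersection of finitely many closed half-spaces; $X$ itself is a polyhedron.

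The *characteristic cone*, or recession cone, of a convex set $C$ is
$$V_C=\{v\in X: c+tv\in C\text{ for all }c\in C,\ t\ge0\}.$$
The *component* $\mathcal H_C$ of a closed convex set $C$ is the space of closed convex sets $A\subset X$ with $d_H(A,C)<\infty$, with the metric $d_H$.

A convex set $C$ *hides* a set $H$ if $[a,b]\cap C\neq\emptyset$ for all distinct $a,b\in H$. It is *positively hiding* if it hides an infinite set $H\subset X\setminus C$ with $\inf_{a\in H}d(a,C)>0$. It is *infinitely hiding* if it hides an infinite set $H\subset X\setminus C$ with $\sup_{a\in H}d(a,C)=\infty$.

**Theorem.** *For a closed convex subset $C$ of a real normed space $X$, the following are equivalent:*

1. *$C$ is approximatively polyhedral: for every $\varepsilon>0$ there is a polyhedron $P$ with $d_H(P,C)<\varepsilon$;*
2. *$V_C$ is a polyhedron and $d_H(C,V_C)<\infty$;*
3. *$\mathcal H_C$ contains a polyhedron;*
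4. *$\mathcal H_C$ contains no positively hiding set;*
5. *$\mathcal H_C$ is separable;*
6. *$\mathcal H_C$ has density less than the continuum $\mathfrak c$.*

*If $\dim X<\infty$, they are also equivalent to:*

7. *$C$ is not positively hiding;*
8. *$C$ is not infinitely hiding.*

### Previous work

In finite dimensions, the equivalence of (1)–(3) is due to Klee [4]; see also Ney and Robinson [5]. Banakh and Hetman [2] proved the full theorem for Banach spaces. It was then used in [3] to classify the components $\mathcal H_C$ topologically. I know of no other proof of the full theorem.

The proof in [2] is developed through more than twenty lemmas. It splits into cases according to the structure of $V_C$, and uses Ramsey's theorem, planar sections and a construction of bounded biorthogonal systems. It also relies on the main theorem of [1], which says that a closed convex set that is not polyhedral in its closed linear hull hides an infinite subset of its complement. That theorem needs completeness, and its proof uses Mazur's theorem on smooth points, the Lusin–Souslin theorem and Silver's dichotomy.

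### What is new

The contribution of this paper is the proof.

- Section 3 obtains both (4)⇒(1) and (6)⇒(1) from one sequence, constructed with the help of a weak* cluster point. The argument has no cases, is the same in every dimension, and does not involve $V_C$.
- Section 5 proves (8)⇒(3) by projecting along one limiting direction. It needs no planar sections and no analysis of the faces or the polyhedrality of $V_C$.

These two arguments replace Sections 4–6 of [2] and remove the dependence on [1]. Completeness of $X$ is never used.

### What is borrowed

Section 4 approximates by sets of the form $\operatorname{conv}F+V$, as in [2, 5]. A finite subcover argument, which is a form of Dickson's lemma, takes the place of Ramsey's theorem, and the closing pigeonhole argument is from [1]. Three elementary devices come from [2] (arXiv numbering): convex hulls indexed by subsets of a sequence (Lemma 4.2), hiding by midpoints (Lemma 6.2), and lifting a hidden set from a quotient in an induction on dimension (Lemmas 5.4 and 5.7). No result of [1–5] is assumed below.

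### Plan

The implications (1)⇒(3), (2)⇒(3), (5)⇒(6) and (4)⇒(7) are immediate. So is (7)⇒(8): from a hidden set on which $d(\cdot,C)$ is unbounded, discard the points with $d(a,C)<1$. It therefore suffices to prove:

- (4)⇒(1) and (6)⇒(1), in Section 3;
- (3)⇒(1), (2), (4), (5), in Section 4;
- (8)⇒(3) when $\dim X<\infty$, in Section 5.

## 2. Standard facts

**Distance.** For a convex set $C$, the Hahn–Banach theorem gives
$$d(x,C)=\sup_{f\in X^*,\ \|f\|\le1}\big(f(x)-\sup f(C)\big).\tag{A}$$

**Recession.** If a convex set $C$ is closed or open, then
$$V_C=\{v: f(v)\le0\text{ for every }f\in X^*\text{ that is bounded above on }C\}.\tag{B}$$
The inclusion $\subset$ is clear. Conversely, suppose $c\in C$, $t>0$ and $c+tv\notin C$. Separation gives $f\in X^*$ with $f<f(c+tv)$ on $C$. This $f$ is bounded above on $C$, and $f(v)>0$.

**Minkowski–Weyl** [6, §19]. In a finite-dimensional space, the polyhedra are exactly the sums of a polytope and a finitely generated cone. For a polyhedron $\{x:Tx\le b\}$, the cone is $\{x:Tx\le0\}$. Here inequalities between vectors are coordinatewise.

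Now let $X$ be any normed space and let $T:X\to\mathbb R^k$ be continuous and linear. Put $P=\{x:Tx\le b\}$ and $V=\{x:Tx\le0\}$, and suppose $P\ne\emptyset$. Applying Minkowski–Weyl in $X/\ker T$ and taking preimages, we get $P=\operatorname{conv}E+V$ for a finite set $E$, and we see that every set of this form is a polyhedron. Hence
$$d_H(P,V)<\infty,\quad\text{and}\quad \operatorname{conv}F+P\ \text{ is a polyhedron for every finite }F\neq\emptyset.\tag{C}$$

We write $\mathcal P(C)$ for the family of polyhedra containing $C$. It is closed under finite intersections.

## 3. Sets that cannot be approximated

**Lemma 1.** *Suppose that a closed convex set $C$ is not approximatively polyhedral. Then there are $\varepsilon>0$, points $a_n\in X$ and $1$-Lipschitz affine functions $g_n:X\to\mathbb R$, for $n\geq1$, such that*
$$d(a_n,C)=3\varepsilon,\qquad g_n(a_n)>2\varepsilon,\qquad g_n\le\varepsilon\ \text{ on }\ C\cup\{a_m:m\ne n\}.$$

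*Proof.* Let $B^*$ be the closed unit ball of $X^*$ with the weak* topology. It is compact by the Banach–Alaoglu theorem. For $f\in B^*$ and $x\in X$ put
$$e(f,x)=f(x)-\sup f(C)=\inf_{c\in C}f(x-c)\in[-\infty,\infty).$$
For fixed $x$, the function $e(\cdot,x)$ is upper semicontinuous on $B^*$, being an infimum of continuous functions. For fixed $f$, the set $\{x:e(f,x)\le0\}$ is a closed half-space or all of $X$, and it belongs to $\mathcal P(C)$.

Choose $\varepsilon>0$ such that $d_H(P,C)>3\varepsilon$ for every polyhedron $P$. Each $P\in\mathcal P(C)$ is connected, so it contains a point at distance exactly $3\varepsilon$ from $C$. By (A), the set
$$G(P)=\{f\in B^*: e(f,a)>2\varepsilon\text{ for some }a\in P\text{ with }d(a,C)=3\varepsilon\}$$
is non-empty. Since $G(P\cap Q)\subset G(P)\cap G(Q)$, compactness gives
$$f_0\in\bigcap_{P\in\mathcal P(C)}\overline{G(P)}.$$

For $n=1,2,\dots$ we choose $f_n\in U_n$ and $a_n\in P_n$ recursively, where
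$$
\begin{aligned}
P_n&=\{x\in X: e(f_i,x)\le0\text{ for }0\le i<n\},\\
U_n&=\{f\in B^*: e(f,a_i)<\varepsilon\text{ for }1\le i<n\}.
\end{aligned}
$$
Here $P_n\in\mathcal P(C)$ and $U_n$ is open. Moreover $f_0\in U_n$, because $a_i\in P_i$ gives $e(f_0,a_i)\le0$. So we can choose $f_n\in U_n\cap G(P_n)$. By the definition of $G(P_n)$, we can then choose $a_n\in P_n$ with $d(a_n,C)=3\varepsilon$ and $e(f_n,a_n)>2\varepsilon$.

The last inequality shows that $\sup f_n(C)$ is finite. Thus $g_n=e(f_n,\cdot)$ is a real-valued $1$-Lipschitz affine function, and $g_n\le0$ on $C$. For $m>n$ we have $g_n(a_m)\le0$, since $a_m\in P_m$. For $m<n$ we have $g_n(a_m)<\varepsilon$, since $f_n\in U_n$. ∎

**Proof of (6)⇒(1) and (4)⇒(1).** Suppose that (1) fails, and take $\varepsilon,a_n,g_n$ from Lemma 1. The inequalities for $g_n$ show that the points $a_n$ are distinct. Define
$$
C_I=\overline{\operatorname{conv}}\big(C\cup\{a_n:n\in I\}\big)\quad(I\subset\mathbb N),\qquad
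D=\overline{\operatorname{conv}}\Big(C\cup\Big\{\frac{a_m+a_n}2:m\ne n\Big\}\Big).
$$
These sets lie between $C$ and the closed convex set $\{x:d(x,C)\le3\varepsilon\}$, so they belong to $\mathcal H_C$.

If $n\in I\setminus J$, then $a_n\in C_I$ and $g_n\le\varepsilon$ on $C_J$. Hence
$$d_H(C_I,C_J)\ge d(a_n,C_J)\ge g_n(a_n)-\varepsilon>\varepsilon.$$
So $\mathcal H_C$ has $\mathfrak c$ elements at mutual distances greater than $\varepsilon$, and (6) fails.

The set $D$ hides $\{a_n:n\ge1\}$, since it contains the midpoints. The inequality $g_n\le\frac12(g_n(a_n)+\varepsilon)$ holds on $C$ and at all these midpoints, and hence on $D$. Therefore
$$d(a_n,D)\ge\tfrac12\big(g_n(a_n)-\varepsilon\big)>\varepsilon/2.$$
So $D$ is positively hiding, and (4) fails. ∎

## 4. Components that contain a polyhedron

Assume (3). Let $\{x:Tx\le b\}\in\mathcal H_C$, where $T=(f_1,\dots,f_k):X\to\mathbb R^k$ is continuous and linear. Put
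$$V=\{x:Tx\le0\},\qquad W=\{x:Tx\le(1,\dots,1)\},\qquad L=d_H(V,W).$$
By (C), we have $V\in\mathcal H_C$ and $L<\infty$. Sets at finite Hausdorff distance have the same functionals bounded above on them. So (B) gives $V_A=V_V=V$ for every $A\in\mathcal H_C$. Taking $A=C$ proves **(2)**.

**Lemma 2.** *For every $A\in\mathcal H_C$ and $\delta>0$ there is a non-empty finite set $F\subset A$ such that*
$$\operatorname{conv}F+V\ \subset\ A\ \subset\ \operatorname{conv}F+\delta W.$$
*The sets on the left and right are polyhedra within Hausdorff distance $\delta L$ of $A$.*

*Proof.* Each $f_i$ is bounded above on $V$, and hence on $A$. So $T(A)$ lies in the compact cube $[-\infty,M]^k$ for some real $M$. Let $K$ be its closure in this cube.

The open sets
$$O_a=\{y\in[-\infty,M]^k: y_i<f_i(a)+\delta\text{ for all }i\},\qquad a\in A,$$
cover $K$. Indeed, given $y\in K$, there is $a\in A$ with $f_i(a)>y_i-\delta$ for every $i$ such that $y_i$ is finite, and then $y\in O_a$.

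Let $F\subset A$ index a finite subcover. For each $x\in A$ there is $a\in F$ with $f_i(x-a)<\delta$ for all $i$. Thus $A\subset F+\delta W$, which gives the right inclusion. The left inclusion holds because $V=V_A$.

Both sets are polyhedra by (C). Their Hausdorff distance is at most $d_H(V,\delta W)=d_H(\delta V,\delta W)=\delta L$, and $A$ lies between them. ∎

Taking $A=C$ in Lemma 2 proves **(1)**.

Next, choose a countable set $S\subset X$ whose image in the finite-dimensional space $X/\ker T$ is dense. The set $\operatorname{conv}F+V$ does not change if the points of $F$ are moved by vectors in $\ker T$. It changes by at most $\eta$ in $d_H$ if they are moved by vectors of norm at most $\eta$. By Lemma 2, the countably many polyhedra $\operatorname{conv}F+V$, with $F\subset S$ finite and non-empty, therefore form a dense subset of $\mathcal H_C$. This proves **(5)**.

Finally, let $A\in\mathcal H_C$, and let $H$ be an infinite set with $\inf_{x\in H}d(x,A)>0$. For small $\delta$, Lemma 2 gives a polyhedron $Q\supset A$ that is disjoint from $H$. Two distinct points of $H$ violate the same one of the finitely many inequalities defining $Q$. The segment between them misses $Q$, and hence misses $A$. So $A$ does not hide $H$. This proves **(4)**. ∎

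## 5. Finite dimensions

In the next lemma $C$ need not be closed.

**Lemma 3.** *Let $C$ be a convex subset of a finite-dimensional normed space $X$. Suppose that $d(\cdot,C)$ is unbounded on every polyhedron containing $C$. Then there is a sequence $(a_n)$ in $X$ such that $d(a_n,C)\to\infty$ and $[a_m,a_n]\cap C\ne\emptyset$ whenever $m\ne n$.*

*Proof.* We use induction on $\dim X$. In dimension $0$ the hypothesis cannot hold.

If $C$ has empty interior, then after a translation it lies in a proper subspace $Y$. Polyhedra of $Y$ are polyhedra of $X$, so the induction hypothesis applies in $Y$. Otherwise replace $C$ by its interior. This changes neither $d(\cdot,C)$ nor $\mathcal P(C)$. We may thus assume that $C$ is open and that $0\in C$.

For $P\in\mathcal P(C)$ and $r>0$, consider the sets
$$\{x/\|x\|: x\in P,\ d(x,C)>r\}.$$
By hypothesis they have the finite intersection property. The unit sphere is compact, so some unit vector $v$ lies in all their closures. This means:

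> (∗) Every $P\in\mathcal P(C)$ contains a sequence $(x_n)$ with $d(x_n,C)\to\infty$ and $x_n/\|x_n\|\to v$.

For such a sequence, $\|x_n\|\ge d(x_n,C)\to\infty$. If $f\in X^*$ is bounded above on $C$, then (∗) for $P=\{x:f(x)\le\sup f(C)\}$ gives $f(v)\le0$. So $v\in V_C$ by (B), and consequently:

> (∗∗) If $x\in C+\mathbb Rv$, then $x+tv\in C$ for all sufficiently large $t$.

Let $q:X\to X/\mathbb Rv$ be the quotient map. In the quotient norm,
$$d(qx,qC)=d(x,C+\mathbb Rv)\le d(x,C).$$

*Case 1: $d(\cdot,qC)$ is unbounded on every polyhedron containing $qC$.* The induction hypothesis gives a sequence $(y_n)$ for $qC$. After dropping finitely many terms, $y_n\notin qC$ for all $n$. We choose points $a_n\in q^{-1}(y_n)$ one at a time.

Suppose that $a_m$ has been chosen for all $m<n$, and take any $z\in q^{-1}(y_n)$. For each $m<n$ the segment $[y_m,y_n]$ meets $qC$, so there is $\lambda_m\in(0,1)$ with
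$$(1-\lambda_m)a_m+\lambda_mz\in C+\mathbb Rv.$$
By (∗∗), for large $t$ the finitely many points $(1-\lambda_m)a_m+\lambda_m(z+tv)$ all lie in $C$. Put $a_n=z+tv$ for such a $t$. Then $[a_m,a_n]$ meets $C$ for all $m<n$, and $d(a_n,C)\ge d(y_n,qC)\to\infty$.

*Case 2: $d(\cdot,qC)<R$ on some polyhedron $Q\supset qC$, where $R<\infty$.* Apply (∗) to $P=q^{-1}(Q)$ to get a sequence $(x_n)$. Choose $a_n\in C+\mathbb Rv$ with $\|a_n-x_n\|<R$. Then $d(a_n,C)\to\infty$ and $a_n/\|x_n\|\to v$.

Fix $m$. By (∗∗), there is $t>0$ with $a_m+tv\in C$. As $n\to\infty$,
$$a_m+\frac{t}{\|x_n\|}(a_n-a_m)\ \longrightarrow\ a_m+tv.$$
For large $n$ the point on the left lies on $[a_m,a_n]$, and it lies in $C$ because $C$ is open. So for each $m$, the segment $[a_m,a_n]$ meets $C$ for all sufficiently large $n$. Choosing indices one after another, we obtain a subsequence in which every two terms span a segment that meets $C$. ∎

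**Proof of (8)⇒(3).** Let $\dim X<\infty$ and suppose that (3) fails. Then every $P\in\mathcal P(C)$ satisfies $\sup_{x\in P}d(x,C)=d_H(P,C)=\infty$, so Lemma 3 applies. The points $a_n$ that lie outside $C$ form an infinite set hidden by $C$, and $d(\cdot,C)$ is unbounded on this set. Hence (8) fails. ∎

This completes the proof of the Theorem.
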